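# Characters of continuous Cherednik algebras

Claude

*Autonomous unpublished manuscript*

**Table of Contents**

1. Introduction
2. Lowest weight modules
3. Reduction to irreducible groups
4. Case of $GL_n$ and of wreath products
5. Twisted Yangians
6. Case of orthogonal groups

*The idea of viewing the multiplicity spaces of a classical group as modules over a twisted Yangian is due to Olshanski [Ols]. Molev [M2] turned it into a method for solving branching problems. The present paper rests on the fact that this structure survives when partial derivatives are replaced by the Dunkl operators of the full orthogonal group.*

## 1. Introduction

In [EGG], Etingof, Gan and Ginzburg attached a family of **continuous Cherednik algebras** to every complex reductive group $G\subset GL(\mathfrak h)$. For finite $G$ these are the rational Cherednik algebras. Other members of the family govern the lowest weight representations of real groups of Hermitian type. In Section 5.2 of that paper, the computation of the characters of the irreducible lowest weight modules $L(Y)$ is named as one of the main problems of the theory. The authors also ask for which parameters category $\mathcal O$ is semisimple.

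Our goal is to solve the character problem for arbitrary $G$ and arbitrary parameters, up to the case of finite groups.

We first show that the main commutation relation always splits into factors, each living on a subgroup $N_i\subset G$. The character of $L(Y)$ on $\prod N_i$, and in particular its Hilbert series, is a sum of products of characters for the factors. Up to scalars, each $N_i$ is one of the following: a finite group, the isotropy group of a Hermitian symmetric pair, $GL_n$, the wreath product $S_n\ltimes(\mathbb C^*)^n$, or $O_n$.

In the Hermitian case the characters are given by Kazhdan–Lusztig theory (see [H], [ES]). For $GL_n$ the parameter is an arbitrary function $\mathbb Z\to\mathbb C$, and we read off $L(Y)$ from its divided differences. We reduce the wreath product case to the groups $G(\ell,1,n)$, where the answer is known [RSVV], [Lo], [W].

The main case is the orthogonal one. Here the algebras deform both the Weyl algebra and the enveloping algebra of the conformal Lie algebra $\mathfrak{so}_{n+2}$, by an integral over all reflections with coefficient $k$. We prove that the multiplicity spaces of $O_n$ in $L(Y)$ are modules over the twisted Yangian $Y^+(2)$ or $Y^-(2)$. This yields a **closed product formula** for every graded multiplicity in every $L(Y)$ (Theorems 6.2 and 6.3). When $Y\cong Y\otimes\det$, the formula may have two terms.

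The answer to the semisimplicity question for $O_n$ turns out to be arithmetic (Theorem 6.10). Finite dimensional irreducible representations correspond to the factorizations of $\pm k\prod_{1\le i<n/2}(\frac n2-i)$ into $\lceil n/2\rceil$ distinct positive elements of $\frac n2+\mathbb Z$. Category $\mathcal O$ is semisimple exactly when there is no such factorization. For instance, for $O_3$ one counts the solutions of $2k=\pm ab$ in odd integers $a>b>0$.

Let us recall what was known. The module $L(\mathbb C)$ for $GL_n$ and $O_n$ was described in [EGG], and Aoyama [A] has studied the corresponding Dunkl operators for $O_n$ analytically. To my knowledge, no other lowest weight has been treated for $O_n$ with $n\ge3$ and $k\ne0$. For $GL_n$ with polynomial parameter, Ding and Tsymbaliuk [DT] found the Shapovalov determinant and the finite dimensional characters, and Losev and Tsymbaliuk [LT] identified the algebras with quotients of W-algebras. Theorem 4.2 extends the description in [DT]. For $k=0$, our twisted Yangian action is a version of the constructions in [Ols] and [KhN].

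**Remark 1.1.** We prove nothing new about finite groups. We also do not compute traces of the elements of $G$ outside $\prod N_i$. This is parallel to the usual convention that a finite group $G$ is generated by its reflections.

## 2. Lowest weight modules

**2.1. The algebra.** Let $G\subset GL(\mathfrak h)$ be reductive, not necessarily connected. Let $\Psi\subset G$ be the subscheme $\wedge^2(1-g)=0$. We call its points other than $1$ *reflections*. Fix $t\in\mathbb C$ and a $G$-invariant distribution $c\in\mathcal O(\Psi)^*$. The continuous Cherednik algebra is the quotient of $T(\mathfrak h\oplus\mathfrak h^*)\rtimes\mathcal O(G)^*$ by the relations

$$[x,x']=[y,y']=0,\qquad [y,x]=\kappa(y,x):=t\,(y,x)+(y,(1-g)x)\,c, \tag{2.1}$$

where $x,x'\in\mathfrak h^*$ and $y,y'\in\mathfrak h$. It has the PBW property [EGG, §3.2].

**2.2. The modules $M(Y)$ and $L(Y)$.** For a finite dimensional $G$-module $Y$, let $M(Y)=S\mathfrak h^*\otimes Y$ be the Verma module, graded by polynomial degree. Its *radical* consists, in degree $d$, of the vectors killed by $S^d\mathfrak h$. Let $L(Y)$ be the quotient by the radical. If $Y$ is irreducible, $L(Y)$ has no proper nonzero graded submodules. For $t=1$ these are the irreducible objects of $\mathcal O$. The Hilbert series of a graded space is denoted by $\operatorname{ch}$ and written in the variable $z$.

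Three properties follow directly from the definition.

* $L(Y)$ is additive in $Y$, and multiplicative under tensor products of algebras.
* If $\kappa$ takes values in $\mathcal O(N)^*$ for a subgroup $N$, then $L(Y)|_N=L(Y|_N)$.
* We may replace $G$ by $G\cdot\mathbb C^*$, since every irreducible $Y$ extends to this group.

Let $c_Z$ be the eigenvalue of $c$ on an irreducible $G$-module $Z$. The Euler element [EGG, §5.2] shows that, for irreducible $Y$ and dual bases $x_a,y_a$,

$$\sum_a x_ay_a=td+c_Y-c_Z\quad\text{on the $Z$-isotypic part of }M(Y)_d. \tag{2.2}$$

We call $t=1$, $c=0$ the *Weyl case*. In this case $y$ acts as the derivative $\partial_y$, and $L(Y)=M(Y)$.

**2.3. Pieri maps.** We will use the following result of Olver [Olv]; see [SW, §1] for a proof.

**Lemma 2.3.** *Let $\lambda/\mu$ be a horizontal strip with $d$ boxes. For any order of removing these boxes, the composition of one-box Pieri maps*
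$$\mathbf S_\lambda V\to V^{\otimes d}\otimes \mathbf S_\mu V\to S^dV\otimes \mathbf S_\mu V$$
*is a nonzero multiple of the Pieri inclusion.*

## 3. Reduction to irreducible groups

**3.1. The reduction theorem.** We need some notation for the group $CO_n=O_n\cdot\mathbb C^*$. Let $x_a,y_a$ be dual orthonormal bases. Let $F_{ab}=E_{ab}-E_{ba}\in\mathfrak{so}_n$, and let $E$ be the scalar element of the Lie algebra with $[E,x]=x$. For a unit vector $\omega\in\mathbb R^n$, let $s_\omega$ be the corresponding reflection. Using the invariant probability measure on the sphere, set

$$\chi=\int s_\omega\,d\omega,\qquad T_{ab}=2\int\omega_a\omega_b\,s_\omega\,d\omega .$$

We will consider the relation

$$[y_a,x_b]=(t+\alpha E)\delta_{ab}-\alpha F_{ab}+kT_{ab}. \tag{3.1}$$

For $\alpha=0$ this is the algebra of [EGG, §5.4], with $c=k\chi$.

**Theorem 3.2.** *For any $G,t,c$ there exist a decomposition $\mathfrak h=\bigoplus\mathfrak h_i$ and reductive subgroups $N_i\subset G\cap GL(\mathfrak h_i)$ with the following properties. The pairing $\kappa$ vanishes on $\mathfrak h_i\times\mathfrak h_j^*$ for $i\ne j$. On $\mathfrak h_i\times\mathfrak h_i^*$ it has the form (2.1) for the group $N_i$. Either $N_i$ is finite, or $N_i\cdot\mathbb C^*$ is one of the following:*

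*(a) the connected isotropy group of an irreducible Hermitian symmetric pair, with $\kappa$ equal to the Lie bracket plus a multiple of $(y,x)$;*

*(b) $GL_n$;*

*(c) $S_n\ltimes(\mathbb C^*)^n$, $n\geq 2$;*

*(d) $CO_n$, $n\ge3$, with relation (3.1) and $k\ne0$.*

In case (a), the constant term of $\kappa$ is the value on $[y,x]$ of a character of the isotropy algebra, namely a multiple of the Killing pairing with $E$. After a shift by this character, $M(Y)$ is a generalized Verma module and $L(Y)$ is its simple quotient. So among infinite groups only (b), (c) and (d) remain to be treated.

**3.2. Proof of Theorem 3.2.** The proof uses two lemmas. The first adapts an argument from [EGG, §3.2].

**Lemma 3.3.** *Let $\mathfrak h=\bigoplus\mathfrak h_i$ be a decomposition into irreducible $G$-modules, and let $G_i=G\cap GL(\mathfrak h_i)$. Then $\kappa$ is a direct sum of pairings of the form (2.1) for the reductive groups $G_i$.*

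*Proof.* The subgroups $G_i$ are normal, hence reductive. Clearly $\kappa(\mathfrak h_i,\mathfrak h_j^*)=0$ for $i\neq j$.

Let $y\in\mathfrak h_i$ and $x\in\mathfrak h_i^*$. For $j\neq i$, the product of $(y,(1-g)x)$ with an entry of $(1-g)|_{\mathfrak h_j}$ vanishes on $\Psi$. Hence $\kappa(y,x)$ is supported on $G_i$. It therefore equals $(y,(1-g)x)\,b$, where $b$ is the direct image of $c$ in $GL(\mathfrak h_i)$.

Let $I$ and $\mathfrak m$ be the ideals of $G_i$ and of $1$ in $\mathcal O(GL(\mathfrak h_i))$. We have shown that $b$ kills $\mathfrak mI$. Thus $b|_I$ is an invariant vector of the normal space $(I/\mathfrak mI)^*$. Lift it to a $G$-invariant element $A\in\mathfrak{gl}(\mathfrak h_i)$, which is a scalar by Schur's lemma. Then $b-A$ is supported on $G_i$ and kills the ideal of $2\times2$ minors of $1-g$. Finally, $(y,(1-g)x)A$ is a multiple of $(y,x)$. ∎

**Lemma 3.4.** *Assume that $G\neq GL(\mathfrak h)$ contains the scalars and that $G^\circ$ acts irreducibly. Let $\Psi_1\subset\Psi$ be a closed $G$-stable subscheme all of whose points are unipotent. Then every invariant distribution on $\Psi_1$ is an element of $U\mathfrak g$ of order at most $2$.*

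*Proof.* The only closed orbit in $\Psi_1$ is $\{1\}$. So $\mathcal O(\Psi_1)^G$ is finite dimensional and injects into the local ring at $1$. Consequently a high power of the ideal of $1$ contains no nonzero invariants, and is killed by every invariant distribution. Such a distribution thus lies in $U\mathfrak g$.

Let $d$ be its order and $\sigma\in(S^d\mathfrak g)^G$ its symbol. Since $\sigma$ kills the multiples of the $2\times2$ minors, it lies in the subspace $S^d\mathfrak h\otimes S^d\mathfrak h^*$ of $S^d\mathfrak{gl}(\mathfrak h)$. Contracting with $d-1$ suitable covectors gives a nonzero element of the prolongation
$$\mathfrak g^{(d-1)}=(\mathfrak h\otimes S^d\mathfrak h^*)\cap(\mathfrak g\otimes S^{d-1}\mathfrak h^*).$$

Suppose $d\ge3$. By Cartan's theorem (see [KN]), an irreducible linear Lie algebra with $\mathfrak g^{(2)}\ne0$ is $\mathfrak{sl}$, $\mathfrak{gl}$, $\mathfrak{sp}$ or $\mathfrak{sp}\oplus\mathbb C$. So $\mathfrak g=\mathfrak{sp}\oplus\mathbb C\neq\mathfrak{gl}$. Then $S^d\mathfrak h$ is irreducible, and hence $\sigma$ is $GL(\mathfrak h)$-invariant. The smallest subspace $U\subset\mathfrak g$ with $\sigma\in S^dU$ is then $GL(\mathfrak h)$-stable, so it consists of scalars. This is impossible, because $\mathrm{Id}^d\notin S^d\mathfrak h\otimes S^d\mathfrak h^*$. ∎

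We now prove the theorem by induction on $n=\dim\mathfrak h$. For $n=1$ we are in case (b), so let $n\geq 2$. Put $\widetilde G=G\cdot\mathbb C^*$. Suppose that some open subgroup of $\widetilde G$ contains all reflections and acts reducibly. Then we apply Lemma 3.3 to its intersection with $G$ and use induction. So we may assume that no such subgroup exists.

*Case 1: $\widetilde G^\circ$ is reducible.* Let $U\neq\mathfrak h$ be an irreducible submodule or an isotypic component for $\widetilde G^\circ$, with $\dim U\ge2$. Any reflection $s$ satisfies $sU\cap U\ne0$, hence $sU=U$. This contradicts our assumption. Therefore $\widetilde G^\circ$ is either $\mathbb C^*$ or a torus with $n$ distinct weights.

If $\widetilde G^\circ=\mathbb C^*$, there are finitely many reflections, each of finite order. They generate a finite group, since its image in $PGL_n$ and its group of determinants are finite. The equation $\wedge^2(1-\zeta s)=0$ has a simple root at $\zeta=1$ if $s$ is a reflection, and a double root if $s=1$. So $c$ is a linear combination of reflections, $1$ and $E$. The last term only changes $t$, and we obtain a finite group $N$.

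If there are $n$ distinct weights, $\widetilde G$ is monomial. Join $i$ and $j$ when some reflection interchanges the $i$-th and $j$-th coordinate lines. By our assumption this graph is connected. Conjugating by $\widetilde G^\circ$, we see that for each edge $\widetilde G$ contains all monomial reflections interchanging the two lines. Together with the scalars, these generate $S_n\ltimes(\mathbb C^*)^n$. This is case (c).

*Case 2: $\widetilde G^\circ$ is irreducible.* We may assume that $\widetilde G\ne GL_n$. An irreducible semisimple linear Lie algebra normalized by a reflection of determinant $\ne1$ is $\mathfrak{sl}_n$ or $\mathfrak{so}_n$ [Ka, Theorem 1.4]. So either all reflections in $\widetilde G$ are unipotent, or $\widetilde G=CO_n$ with $n\ge3$.

In the latter case the non-unipotent reflections are the orthogonal ones, and the scheme of reflections is reduced along this class. Indeed, a tangent vector at $\mathrm{diag}(-1,1,\dots,1)$ has zero lower right $(n-1)\times(n-1)$ block, and such vectors form a space of dimension $n-1$.

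By Lemma 3.4, we have $c=c_1+k\chi$, where $c_1$ has order at most $2$ and the second term occurs only for $CO_n$. The contribution of $c_1$ to $\kappa$ has order at most $1$.

If $k\neq0$, invariance under $O_n$ shows that the part of $\kappa$ other than $kT_{ab}$ is $(t'+\alpha E)\delta_{ab}-\beta F_{ab}$. The Jacobi identity for $y_a$ and two of the $x$'s gives $\alpha=\beta$. This is case (d).

If $k=0$ and $\kappa$ is constant, we take $N=1$. Otherwise the leading part of $\kappa$ has zero kernel, and it makes $\mathfrak h^*\oplus\operatorname{Lie}\widetilde G\oplus\mathfrak h$ into a graded Lie algebra. This Lie algebra is semisimple by [EGG, §2.4], and we obtain (a) with $N=G^\circ$. ∎

## 4. Case of $GL_n$ and of wreath products

**4.1. The case $G=GL_n$.** Let $V_\lambda$ be the irreducible module with highest weight $\lambda$, normalized so that $\mathfrak h^*=V_{(1,0,\dots,0)}$. In this subsection put $\bar\lambda_i=\lambda_i+n-i$.

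The distribution $c$ is a functional on $\mathbb C[\zeta^{\pm1}]$, where $\zeta$ is the determinant of a reflection on $\mathfrak h^*$ [EGG, §3.3.1]. Choose a functional $b$ with $(\zeta-1)^{n-1}b=(n-1)!\,c$. Set
$$\varphi(u)=tu^n-b(\zeta^u),\qquad u\in\mathbb Z,$$
and write $\varphi[u_1,\dots,u_r]=\sum_i\varphi(u_i)/\prod_{j\ne i}(u_i-u_j)$ for divided differences.

As in [DT], the Weyl character formula gives
$$\frac{\operatorname{Tr}_{V_\lambda}\mathrm{diag}(\zeta,1,\dots,1)}{\dim V_\lambda}=\frac{(n-1)!}{(\zeta-1)^{n-1}}\sum_i\frac{\zeta^{\bar\lambda_i}}{\prod_{j\ne i}(\bar\lambda_i-\bar\lambda_j)}.$$
Since the divided difference of $u^n$ at $\bar\lambda$ is $\sum\bar\lambda_i$, formula (2.2) becomes

$$\sum_a x_ay_a=\varphi[\bar\nu]-\varphi[\bar\lambda]\quad\text{on }V_\nu\subset M(V_\lambda). \tag{4.1}$$

**Theorem 4.2.** *The module $L(V_\lambda)$ is the multiplicity free sum of those $V_\nu$ for which $\nu_1\ge\lambda_1\ge\dots\ge\nu_n\ge\lambda_n$ and*
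$$\varphi[\bar\lambda_1,\dots,\bar\lambda_n,u]\ne0\quad\text{for all $i$ and all integers $u$ with }\bar\lambda_i<u\le\bar\nu_i.$$
*In particular, all Verma modules are irreducible if and only if $\varphi$ does not agree at $n+1$ distinct integers with any polynomial of degree less than $n$.*

*Proof.* By the Pieri rule, $M(V_\lambda)$ is the sum of all interlacing $V_\nu$. By Lemma 2.3, the components $\nu\to\nu+e_j$ of multiplication between these summands are all nonzero. So are the adjoint components $\nu\to\nu-e_i$ of differentiation. Hence the component $\nu\to\nu-e_i$ of $y$ is a scalar $r_i(\nu)$ times that of $\partial_y$.

The operator $[y,x]$ preserves each $V_\nu$, so its component $\nu\to\nu+e_j-e_i$ vanishes for $j\ne i$. The same holds for $[\partial_y,x]$. Comparing the two gives $r_i(\nu+e_j)=r_i(\nu)$. So $r_i(\nu)$ can be computed at $\lambda+pe_i$, where $p=\nu_i-\lambda_i$. There $y$ has only one component, and (4.1) gives
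$$p\,r_i(\nu)=\varphi[\bar\lambda+pe_i]-\varphi[\bar\lambda]=p\,\varphi[\bar\lambda_1,\dots,\bar\lambda_n,\bar\nu_i].$$
Thus the map $S^d\mathfrak h\otimes V_\nu\to V_\lambda$ is the nonzero map of the Weyl case, multiplied by all the divided differences in the statement. ∎

**4.2. The case $G=S_n\ltimes(\mathbb C^*)^n$.** Here $\Psi$ is reduced [EGG, §6.1]. Let $s_{ij}^\zeta$ be the reflection $x_j\mapsto\zeta x_i$, $x_i\mapsto\zeta^{-1}x_j$. On vectors of weight $(m_1,\dots,m_n)$ the relations read
$$[y_i,x_i]=f(m_i)+k\sum_{j\ne i}\int s_{ij}^\zeta,\qquad [y_i,x_j]=-k\int\zeta\,s_{ij}^\zeta .$$
Here $f:\mathbb Z\to\mathbb C$ is arbitrary, and $\int$ is the average over $|\zeta|=1$.

**Proposition 4.3.** *Fix an irreducible $Y$ and a degree $D$. For all large $\ell$, the module $L(Y)$ agrees in degrees $\le D$ with the module $L(Y|_{G(\ell,1,n)})$ over a rational Cherednik algebra of $G(\ell,1,n)$ with $t=1$. The irreducible $G$-modules occurring in these degrees remain irreducible and distinct over $G(\ell,1,n)$.*

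*Proof.* The coordinates of all weights of $M(Y)$ in degrees $\le D$ lie in a finite interval $I\subset\mathbb Z$. Take $\ell>|I|+1$. The last assertion is then clear. On these weights, the averages above equal the averages over $\ell$-th roots of unity.

Choose an $\ell$-periodic function with mean value $1$ that agrees with $f$ on $I$. It has the form $1+\sum_{\zeta^\ell=1}c_\zeta(1-\zeta)\zeta^m$. These replacements turn the relations into those of a rational Cherednik algebra with $t=1$. They do not change the operators $y_i$ in degrees $\le D$. ∎

The multiplicities in category $\mathcal O$ for $G(\ell,1,n)$ are expressed through parabolic Kazhdan–Lusztig polynomials in [RSVV], [Lo], [W]. So Proposition 4.3 determines every coefficient of the character of $L(Y)$.

## 5. Twisted Yangians

From now on $n\ge3$ and $V=\mathbb C^n$. We regard $M(Y)$ as a graded $O_n$-module and write (3.1) as
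$$[y_a,x_b]=H\delta_{ab}-\alpha F_{ab}+kT_{ab},\qquad H=\tau+\alpha d\ \text{ in degree }d.$$
Here $\tau\in\mathbb C$ absorbs $t$ and the weight of the scalars on $Y$. The letters $a,b,c$ now denote indices in $\{1,\dots,n\}$.

**5.1. Types and edges.** A *type* is an irreducible $O_n$-module. The types $[\nu]$ are labelled by partitions with at most $n$ boxes in the first two columns. Tensoring with $\det$ replaces the length $\nu_1'$ of the first column by $n-\nu_1'$. Put
$$\rho=\tfrac{n-1}2,\qquad\bar\nu_i=\nu_i+\tfrac n2-i.$$
Let $\operatorname{ct}(\square)$ be the column number of a box minus its row number.

An *edge* $e:Z\to Z'$ is a pair of types with $Z'\subset V\otimes Z$. It adds or removes one box. The reverse edge is denoted by $\bar e$.

The matrices $J=(\rho\delta_{ab}-F_{ab})$ and $T=(T_{ab})$ act on $V\otimes Z$. The first is a difference of Casimir operators. It acts on $Z'$ by the *eigenvalue of the edge*,
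$$j_e=\pm(\rho+\operatorname{ct}(\square)),$$
with plus for an added box and minus for a removed one. The second is $\int(1-s_\omega)\otimes s_\omega\,d\omega$, so it acts on $Z'$ by $\chi_Z-\chi_{Z'}$.

Two edges out of $Z$ have the same eigenvalue only in the following situation: $n=2m$, and $Z=[\nu]$ has $m$ rows with $\nu_m=1$. The two edges then lead to $[\nu^\circ]$ and $[\nu^\circ]\otimes\det$, and have eigenvalue $-\frac12$. Here and below $\nu^\circ$ is $\nu$ without its $m$-th row. To check this, tensor with $\det$ so that $\nu$ has at most $n/2$ rows. A coincidence requires an addable and a removable box whose contents add up to $1-n$, and these can only be $(m+1,1)$ and $(m,1)$.

**Lemma 5.1.** *We have $(J+\frac12)T=\chi\cdot\mathrm{Id}$. Consequently $\chi_{[\nu]}=0$ if $\nu$ has $n/2$ rows, and*
$$\chi_{[\nu]}=\prod_{1\le i<n/2}\frac{n/2-i}{\bar\nu_i}$$
*if it has fewer.*

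*Proof.* The element $\sum_b\omega_bF_{ab}$ anticommutes with $s_\omega$. Since $T$ is a symmetric tensor with trace $2\chi$, we get
$$\sum_bF_{ab}T_{bc}=\tfrac12\sum_b[F_{ab},T_{bc}]=\tfrac n2T_{ac}-\chi\delta_{ac}.$$
This is the first assertion. It says that $(j_e+\frac12)\chi_{Z'}=(j_e-\frac12)\chi_Z$, and the rest follows by adding boxes one at a time. ∎

Let $X_1=x$ and $X_2=y$, viewed as columns of operators on a module $M$. Write $X_p=\sum_eX_p^e$, where $X_p^e$ maps the $Z$-isotypic part of $M$ to the $Z'$-isotypic part. The row $X_p^{\mathsf t}:V\otimes M\to M$ and the column $X_p:M\to V\otimes M$ are equivariant. Therefore

$$(X^e_p)^{\mathsf t}J=j_e(X^e_p)^{\mathsf t},\qquad JX^e_p=-j_eX^e_p,\qquad (X_p^{\mathsf t}T)^{\mathsf t}=[X_p,\chi]=-TX_p. \tag{5.2}$$

Put $M_Z=\operatorname{Hom}_{O_n}(Z,M)$. The component $X_p^e$ induces a map $M_Z\to M_{Z'}$, defined up to a nonzero factor, which we denote by the same symbol. The dot product $X_p^{\bar e}\cdot X_q^e$ acts on $M_Z$ by a nonzero multiple of the composition of these maps. We write $\doteq$ for equality up to a nonzero factor.

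**5.2. The reflection equation.** The indices $p,q,r,s$ run over $\{1,2\}$. Let $\epsilon_{21}=-\epsilon_{12}=g_{12}=g_{21}=1$, with zero diagonal entries. Let $d_1=1$ and $d_2=-1$. Any pair of quantities $A_1,A_2$ satisfies

$$\epsilon_{pq}A_r+\epsilon_{qr}A_p+\epsilon_{rp}A_q=0,\qquad \epsilon_{qp}d_rA_r=g_{qr}A_p-g_{rp}A_q. \tag{5.3}$$

The matrix of commutators $\kappa_{pq}=([X_{p,a},X_{q,b}])_{a,b}$ equals $\epsilon_{pq}(H+kT)+\alpha g_{pq}(J-\rho)$. Put $R=R(u)=(u-J)^{-1}$. By Lemma 5.1,
$$\kappa_{pq}R=R\kappa_{pq}=\kappa^0_{pq}R+\kappa^1_{pq},$$
where
$$\kappa^0_{pq}(u)=\epsilon_{pq}\Big(H+\frac{k\chi}{u+\frac12}\Big)+\alpha g_{pq}(u-\rho),\qquad \kappa^1_{pq}(u)=\epsilon_{pq}\frac{kT}{u+\frac12}-\alpha g_{pq}\mathrm{Id}.$$

Define the invariant operators

$$S_{pq}(u)=\kappa^0_{qp}(u)+S'_{pq}(u),\qquad S'_{pq}(u)=X_p^{\mathsf t}R(u)X_q=\sum_e\frac{X_p^{\bar e}\cdot X_q^e}{u+j_e}. \tag{5.4}$$

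On each $M_Z$ they are rational functions of $u$ with simple poles. Let $\Omega(u)=1-\frac1{2u}+\operatorname{tr}R(u)$.

For a $2\times 2$ array $W$ of operators on $M_Z$, define
$$\mathcal E_v(W)=\Big(1+\frac{(rp)}{u-v}\Big)\Big(1+\frac{(sp)}{u+v}\Big)W_{rs}S_{pq}-\Big(1+\frac{(sq)}{u-v}\Big)\Big(1+\frac{(rq)}{u+v}\Big)S_{pq}W_{rs}.$$
Here $S=S(u)$, and $(rp)$ interchanges the letters $r$ and $p$ to its right. Explicitly,

$$\begin{aligned}(u^2-v^2)\mathcal E_v(W)={}&(u^2-v^2)[W_{rs},S_{pq}]+(u+v)(W_{ps}S_{rq}-S_{ps}W_{rq})\\&+(u-v)(W_{rp}S_{sq}-S_{pr}W_{qs})+W_{pr}S_{sq}-S_{pr}W_{sq}.\end{aligned} \tag{5.5}$$

**Theorem 5.6.** *For all $\alpha,\tau,k$ the following identities hold.*

*(i) For every edge $e$,*
$$X_r^eS_{pq}+\frac{X_p^eS_{rq}}{u-j_e}=S_{pq}X_r^e+\frac{S_{pr}X_q^e}{u+j_e}.$$

*(ii) $S_{qp}(-u)+\frac1{2u}S_{pq}(-u)=-\Omega(u)S_{pq}(u)$.*

*(iii) $\mathcal E_v(S(v))=0$.*

*Proof.* (i) For $X=x$ or $y$ we have $[J_{ab},X_c]=\delta_{ac}X_b-\delta_{bc}X_a$. Hence

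$$[X_c,R_{ab}]=(RX)_aR_{cb}-R_{ac}(X^{\mathsf t}R)_b. \tag{5.7}$$

The Leibniz rule now gives
$$\begin{aligned}[X_r,S'_{pq}]&=(S'_{pr}+\kappa_{rp})RX_q-\big(X_p^{\mathsf t}R\,(S'_{rq}+\kappa_{qr})\big)^{\mathsf t}\\&=S_{pr}RX_q-(X_p^{\mathsf t}R)^{\mathsf t}S_{rq}+\kappa^1_{rp}X_q-(X_p^{\mathsf t}\kappa^1_{qr})^{\mathsf t}.\end{aligned}$$
By (5.2), the sum of the last two terms and $[X_r,\kappa^0_{qp}]$ equals
$$\frac{kT}{u+\frac12}(\epsilon_{rp}X_q+\epsilon_{qr}X_p+\epsilon_{pq}X_r)+\alpha(g_{qr}X_p-g_{rp}X_q-\epsilon_{qp}d_rX_r).$$
This vanishes by (5.3). So
$$[X_r,S_{pq}]=S_{pr}RX_q-(X_p^{\mathsf t}R)^{\mathsf t}S_{rq},$$
and (i) is the $e$-component of this identity.

(ii) Put $c=a$ in (5.7) and sum over $a$. Using (5.2), we get
$$\sum_aR_{ab}X_a=(1+\operatorname{tr}R)(X^{\mathsf t}R)_b-\big(X^{\mathsf t}(u^2-J^2)^{-1}\big)_b .$$
We also have $(u^2-J^2)^{-1}=(R(u)-R(-u))/2u$ and $(RX_q)\cdot X_p=-S'_{qp}(-u)$. So the identity $\sum R_{ab}[X_{p,a},X_{q,b}]=-\operatorname{tr}(R\kappa_{qp})$ reads
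$$\Omega(u) S'_{pq}(u)+\tfrac1{2u}S'_{pq}(-u)+S'_{qp}(-u)=-\kappa^0_{qp}(u)\operatorname{tr}R-\operatorname{tr}\kappa^1_{qp}(u).$$
It remains to check that
$$\big(1-\tfrac1{2u}\big)\kappa^0_{qp}(u)+\tfrac1{2u}\kappa^0_{qp}(-u)+\kappa^0_{pq}(-u)=\operatorname{tr}\kappa^1_{qp}(u).$$
Both sides equal $2\epsilon_{qp}k\chi/(u+\frac12)-\alpha ng_{qp}$.

(iii) Consider $\mathcal E_v(S(v))$ as a rational function of $v$. Its poles are at most simple. We show that all its residues vanish, and that it vanishes at infinity.

Let $W_{rs}=X_r^{\bar e}\cdot X_s^e$. Multiply (i) for $X_s^e$ on the left by $X_r^{\bar e}$. Then apply $1+(rp)/(u+j_e)$ and use (i) for $X^{\bar e}_r$. The result is $\mathcal E_{-j_e}(W)=0$.

The remaining polar term of $S(v)$ is at $v=-\frac12$, and its residue is a scalar multiple of $\epsilon$. For $W=\epsilon$ and $v=-\frac12$, the right side of (5.5) is
$$(u-\tfrac12)(\epsilon_{ps}S_{rq}+\epsilon_{rp}S_{sq}-\epsilon_{rq}S_{ps}-\epsilon_{qs}S_{pr}),$$
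which is zero by (5.3).

For $v=u$ and $W=S(u)$, the right side of (5.5) vanishes identically. For $v=-u$ and $W=S(-u)$, it equals
$$2u\Big(\big(W_{rp}+\tfrac1{2u}W_{pr}\big)S_{sq}-S_{pr}\big(W_{qs}+\tfrac1{2u}W_{sq}\big)\Big),$$
which is zero by (ii).

Finally, $S_{rs}(v)=\alpha g_{rs}(v-\rho)+\epsilon_{sr}H+O(v^{-1})$. So the limit at infinity is
$$\alpha\big(\epsilon_{sr}(d_p+d_q)S_{pq}-g_{ps}S_{rq}+g_{rp}S_{sq}-g_{qs}S_{pr}+g_{rq}S_{ps}\big).$$
This is zero by the second identity in (5.3), applied to each index of $S$. ∎

**5.3. Representations of $Y^\pm(2)$.** The twisted Yangian $Y^\pm(2)$ is generated by the coefficients of series $s_{pq}(u)$ in $u^{-1}$, whose constant term is $g_{pq}$ for $Y^+(2)$ and $\epsilon_{qp}$ for $Y^-(2)$. The relations are Theorem 5.6(iii), with $s$ in place of $S$, together with

$$s_{qp}(-u)+\tfrac1{2u}s_{pq}(-u)=\big(\pm1+\tfrac1{2u}\big)s_{pq}(u). \tag{5.8}$$

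These are the relations (1.17) and (1.18) of [M1]. The series $s_{1,1},s_{-1,1},s_{1,-1},s_{-1,-1}$ used there are our $s_{12},s_{22},\pm s_{11},\pm s_{21}$.

A *highest vector* of weight $\mu(u)$ is a vector killed by $s_{22}(u)$ on which $s_{12}(u)$ acts by $\mu(u)$. We recall the following facts from [M1] and [M2, Chapters 2 and 4].

* The submodule generated by a highest vector is spanned by its images under monomials in the coefficients of $s_{11}(u)$.
* The Sklyanin determinant is central. Up to a fixed nonzero factor, it acts on this submodule by $\mu(-u)\mu(u-1)$.
* Multiplying $s(u)$ by an even series with constant term $1$ is an automorphism.

Let $\Gamma$ be a finite multiset of complex numbers. Among all pairs of its members whose sum is a positive integer, remove one with the smallest sum. Repeat this as long as possible, and let $l_1,l_2,\dots$ be the sums obtained. Define

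$$P_\Gamma(z)=\frac{\prod_i(1-z^{2l_i})}{(1-z^2)^{\lfloor|\Gamma|/2\rfloor}}. \tag{5.9}$$

From now on we write $w=u+\frac12$.

**Theorem 5.10** (Molev [M1, §§4, 5]). *Suppose that, up to an even factor,*

* *$\mu(u)=\prod_{\gamma\in\Gamma}(w-\gamma)$ with $|\Gamma|$ even, in the case of $Y^-(2)$;*
* *$\mu(u)=w^{-1}\prod_{\gamma\in\Gamma}(w-\gamma)$ with $|\Gamma|$ odd, in the case of $Y^+(2)$.*

*Then the irreducible module with highest weight $\mu(u)$, graded by $\deg s_{11}=2$, has Hilbert series $P_\Gamma(z)$.*

More precisely, Molev lists the numbers $\gamma-\frac12$ as $\gamma_1,\gamma_2,\dots$, with the removed pairs first and in order of removal. He identifies the module with the tensor product of the irreducible $\mathfrak{gl}_2$-modules $L(\gamma_{2i-1},-\gamma_{2i})$, times a one-dimensional module in the case of $Y^+(2)$. Formula (5.9) is the Hilbert series of this product.

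We now normalize $S(u)$. For $Z=[\nu]$ with at most $N$ rows, put
$$D_Z(u)=\frac{\prod_{i\le N+1}(w-1-\bar\nu_i)}{\prod_{i\le N}(w-\bar\nu_i)}.$$
The Perelomov–Popov formula (see [N, §3]) says that $\Omega(u)$ acts on $Z$ by $-(1+\frac1{2u})D_Z(-u)/D_Z(u)$.

**Corollary 5.11.** *(i) If $\alpha\ne0$, then $s=S/(\alpha D_Z)$ defines an action of $Y^+(2)$ on $M(Y)_Z$.*

*(ii) If $\alpha=0$ and $\tau\ne0$, then $s=wS/(\tau D_Z)$ defines an action of $Y^-(2)$ on $M(Y)_Z$.*

*(iii) If $\alpha=\tau=0$, then $x\cdot x=y\cdot y=0$ on $L(Y)$. If also $k\chi_Y\neq0$, then $s=u^2S/(k\chi_YD_Z)$ defines an action of $Y^+(2)$ on $L(Y)_Z$.*

*Proof.* Theorem 5.6(ii) turns into (5.8), and Theorem 5.6(iii) is unaffected by scalar factors. It remains to check the constant terms, which is immediate in (i) and (ii).

In case (iii) we have $S=O(u^{-1})$. The coefficients of $u^{-1}$ are $x\cdot x$, $y\cdot y$ and $x\cdot y+k\chi=y\cdot x-k\chi$. They are central by Theorem 5.6(i). On $L(Y)$ the first two vanish, since they have nonzero degree, and the last equals $k\chi_Y$. ∎

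## 6. Case of orthogonal groups

**6.1. The character formula.** Let $k\ne0$, $Y=[\lambda]$ and $Z=[\nu]$. Tensoring a module with $\det$ replaces $k$ by $-k$. So we may and will assume that *$\lambda$ has at most $n/2$ rows, and that if it has exactly $n/2$ rows then $\nu$ has at most $n/2$ rows*. The second reduction is possible because in that case $Y\otimes\det\cong Y$.

By Frobenius reciprocity on the sphere, $Z$ occurs in $M(Y)$ if and only if $Y$ and $Z$ share an $O_{n-1}$-constituent. By the branching rule, this means that corresponding columns of $\lambda$ and $\nu$ differ in length by at most $1$. We assume this as well.

Define the polynomial

$$Q(w)=\alpha w\big(w-\tfrac n2\big)+\tau w+k\chi_Y, \tag{6.1}$$

where $\chi_Y$ is given by Lemma 5.1. Let $d(\lambda,\nu)$ be the number of boxes lying in exactly one of $\lambda,\nu$. Set
$$B(\lambda,\nu)=\{\tfrac n2+\operatorname{ct}(\square):\square\in\nu\setminus\lambda\}\cup\{1-\tfrac n2-\operatorname{ct}(\square):\square\in\lambda\setminus\nu\}.$$
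Let $N$ be the larger of the numbers of rows of $\lambda$ and $\nu$. For $Q\neq 0$, let $\Gamma$ be the multiset consisting of
$$\text{the roots of }Q,\qquad\min(\bar\lambda_i,\bar\nu_i)\ \ (1\le i\le N),\qquad-\max(\bar\lambda_i,\bar\nu_i)\ \ (1\le i\le N+1).$$

**Theorem 6.2.** *Suppose that $\lambda$ has fewer than $n/2$ rows; for odd $n$ this is automatic. If $Q$ has a root in $B(\lambda,\nu)$, then $L(Y)_Z=0$. Otherwise*
$$\operatorname{ch}L(Y)_Z=z^{d(\lambda,\nu)}P_\Gamma(z).$$

*Example.* Take $\lambda=\emptyset$, $\alpha=0$, $\tau=1$ and $k=-\frac n2-r$ with $r\in\mathbb Z_{\ge0}$. For $\nu=(l)$ the formula gives $z^l(1+z^2+\dots+z^{2(r-l)})$ if $l\le r$, and $0$ otherwise. This recovers the description of $L(\mathbb C)$ in [EGG, §5.4].

In the remaining case $n=2m$ and $\lambda$ has $m$ rows. Then $\chi_Y=0$, so $Q(w)=wQ_1(w)$ for a polynomial $Q_1$. Put
$$\Pi=\frac{Q_1(0)\,\bar\lambda_1\cdots\bar\lambda_m}{(m-1)!}.$$
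Let $\Gamma'$ be obtained from $\Gamma$ by changing the sign of the member $\min(\bar\lambda_m,\bar\nu_m)$.

**Theorem 6.3.** *Let $n=2m$, and let $\lambda$ have $m$ rows.*

*(i) If $\Pi\ne0$, then*
$$\operatorname{ch}L(Y)_Z=z^{d(\lambda,\nu)}\big(\delta\,P_\Gamma(z)+\delta'\,z^{2\min(\lambda_m,\nu_m)}P_{\Gamma'}(z)\big),\qquad\delta,\delta'\in\{0,1\}.$$

* *We have $\delta=1$ if and only if $Q_1$ has no root in $B(\lambda,\nu)$ and, in case $\nu_m=0$, also $\Pi\ne k$.*
* *We have $\delta'=1$ if and only if $\nu_m>0$, $\Pi\ne\pm k$, and $Q_1$ has no root in $B(\lambda,\nu^\circ)\cup\{1,\dots,\nu_m\}$.*

*(ii) If $\Pi=0$ and $\alpha\ne0$, then $L(Y)=M(Y)$.*

*(iii) If $\Pi=\alpha=0$, then $L(Y)=Y$ for $\lambda_m\ge2$. For $\lambda_m=1$, the nonzero graded components of $L(Y)$ are $Y$, $\ [\lambda^\circ]\oplus([\lambda^\circ]\otimes\det)$ and $Y$, in degrees $0,1,2$.*

**6.2. Proof of Theorem 6.2.** Write $M=M(Y)$ and $L=L(Y)$. Let $\mathcal A$ be the algebra generated by the coefficients of $S_{11}(u)$, and $\mathcal A_+$ its part of positive degree. Its action on $M$ does not depend on the parameters. Theorem 5.6(i) shows that $x^eS_{11}(u)$ and $S_{11}(u)x^e$ differ by an invertible scalar series. In particular $x^e\mathcal A_+=\mathcal A_+x^e$.

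A path of edges $e_1,\dots,e_d$ from $Y$ to $Z$ defines a *path vector* $x^{e_d}\cdots x^{e_1}\xi_Y\in M_Z$, where $\xi_Y$ is the generator in degree $0$. If $\lambda/\mu$ and $\nu/\mu$ are horizontal strips, let $\xi(\mu)$ be the vector of a path that descends from $\lambda$ to $\mu$ and then ascends to $\nu$. Put $\xi_Z=\xi(\lambda\cap\nu)$. If both $\lambda$ and $\nu$ have $n/2$ rows, put also $\xi'_Z=\xi(\lambda\cap\nu^\circ)$.

We need three lemmas. They hold in the setting of both theorems.

**Lemma 6.4.** *We have $M_Z=\mathcal A\xi_Z$, unless both $\lambda$ and $\nu$ have $n/2$ rows. In that case $M_Z/\mathcal A\xi_Z$ is nonzero and is generated by $\xi'_Z$. In all cases $\xi_Z$ spans the component of $M_Z$ of lowest degree, and this degree is $d(\lambda,\nu)$.*

*Proof.* Realize $[\lambda]\subset \mathbf S_\lambda V$ and $[\nu]\subset \mathbf S_\nu V$ as spaces of traceless tensors. Then $M_Z$ is the space of equivariant families of bilinear forms on $[\lambda]\times[\nu]$ that depend polynomially on $x\in V$.

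By the first fundamental theorem of invariant theory, this space is spanned over $\mathbb C[x\cdot x]$ by forms of the following kind. We contract some indices of each tensor with $x$, project both results to the same $\mathbf S_\mu V$, and pair them. By Lemma 2.3, the contractions may be performed one box at a time, in any order, and they preserve tracelessness. So these forms are the vectors $\xi(\mu)$. Moreover, up to a nonzero factor, $\xi(\mu)$ does not depend on the order of the boxes.

Let $\mu\ne\lambda\cap\nu$, and take the first box $\square$ in some row of $(\lambda\cap\nu)/\mu$. Remove it last and add it first. The path then contains an edge $e$ followed by $\bar e$. Unless $\square=(n/2,1)$, no other edge with the same source has eigenvalue $j_e$. So $x^{\bar e}\cdot x^e$ is a residue of $S_{11}(u)$, and $\xi(\mu)\in\mathcal A_+M_Z$.

The box $(n/2,1)$ is the only possible choice just when $\xi(\mu)=\xi'_Z$. Since $x\cdot x\in\mathcal A_+$, the assertions about generators follow from the graded Nakayama lemma.

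If both partitions have $n/2$ rows, then $Y$ splits into two $SO_n$-modules with the same restriction to $SO_{n-1}$. We may compute $M_Z$ as the multiplicity space of one $SO_n$-constituent of $Z$. It then splits into two nonzero graded $\mathcal A$-modules. So it is not generated by $\xi_Z$. ∎

Let $\sigma_i=1$ if $\nu_i\ge\lambda_i$, and $\sigma_i=-1$ otherwise. Put
$$\theta_Z(w)=\frac{Q(w)}w\prod_{i\le N}\frac{w-\sigma_i\bar\lambda_i}{w-\sigma_i\bar\nu_i}.$$
When $\xi'_Z$ is defined, let $\theta'_Z$ be the same expression with the $m$-th factor replaced by $(w+\lambda_m)/(w-\nu_m)$.

**Lemma 6.5.** *We have $S_{12}(u)\xi_Z=\theta_Z(w)\xi_Z$ and $S_{22}(u)\xi_Z=0$. The same holds for $\xi'_Z$ and $\theta'_Z$ modulo $\mathcal A\xi_Z$.*

*Proof.* By (5.4), $S_{12}\xi_Y=w^{-1}Q(w)\xi_Y$. By Theorem 5.6(i),
$$S_{12}x^e=\frac{u-j_e+1}{u-j_e}\,x^eS_{12}-\frac{S_{11}y^e}{u+j_e}.$$
So, modulo $\mathcal A_+M_Z$, the operator $S_{12}$ multiplies a path vector by $w^{-1}Q(w)\prod_e\frac{u-j_e+1}{u-j_e}$. The product telescopes along each row and gives $\theta_Z$ or $\theta'_Z$.

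Now $\xi_Z$ has the lowest degree in $M_Z$, and $\xi_Z'$ has the lowest degree in $M_Z/\mathcal A\xi_Z$. This removes the error terms and proves the assertions about $S_{22}$. ∎

The module $M$ carries a symmetric $O_n$-invariant form $\langle\,,\rangle$ for which $x_a$ is adjoint to $y_a$. Its kernel is the radical. On the multiplicity spaces, $x^e$ is adjoint to $y^{\bar e}$ up to a nonzero factor, $S_{11}$ is adjoint to $S_{22}$, and $S_{12},S_{21}$ are self-adjoint.

Note that $0\in B(\lambda,\nu)$ only if $\lambda$ has $n/2$ rows and $\nu$ has fewer.

**Lemma 6.6.** *We have $\langle\xi_Z,\xi_Z\rangle\doteq\prod_{\gamma\in B(\lambda,\nu)}Q(\gamma)$, where the factor for $\gamma=0$ is to be replaced by $\Pi-k$.*

*Proof.* The elements of $B(\lambda,\nu)$ are the numbers $j_e+\frac12$ along the path defining $\xi_Z$. We use induction on the length of this path.

Let $e:Z_0\to Z$ be its last edge. We may take $\xi_Z=x^e\xi_{Z_0}$, and by degree $y^{\bar e}\xi_Z=\beta\xi_{Z_0}$ for a scalar $\beta$. Then
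$$\langle\xi_Z,\xi_Z\rangle\doteq\beta\langle\xi_{Z_0},\xi_{Z_0}\rangle,\qquad x^ey^{\bar e}\xi_Z=\beta\xi_Z.$$

Only $\bar e$ contributes to the pole of $S'_{12}$ at $u=j_e$. Indeed, a second edge with the same eigenvalue exists only if $e$ adds the box $(m,1)$. That edge leads to a type with $m+1$ rows, which then does not occur in $M$. By (5.4) and Lemma 6.5, it follows that
$$\beta\doteq\operatorname{Res}_{w=j_e+1/2}\Big(\theta_Z(w)-\frac{k\chi_Z}w\Big).$$

If $\gamma=j_e+\frac12\ne0$, this residue is $Q(\gamma)/\gamma$ times its value in the Weyl case. That value is nonzero, because in the Weyl case the form is nondegenerate.

If $\gamma=0$, the $m$-th factor of $\theta_Z$ is $(w+\lambda_m)/w$. By Lemma 5.1 the residue equals $(\Pi-k)\chi_Z$, and $\chi_Z\ne0$. ∎

Now we prove Theorem 6.2. By Lemma 6.4, $L_Z=\mathcal A\xi_Z$. If $Q$ has a root in $B(\lambda,\nu)$, then $\xi_Z$ lies in the radical by Lemma 6.6, and $L_Z=0$.

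Otherwise $L_Z$ is a highest weight module over the twisted Yangian, by Corollary 5.11 and Lemma 6.5. We claim that it is irreducible. Given a nonzero vector, nondegeneracy of the form provides a homogeneous $f\in\mathcal A$ such that $f\xi_Z$ pairs nontrivially with its top degree component. The adjoint of $f$ then maps the vector to a nonzero multiple of $\xi_Z$.

It remains to identify the highest weight. The products $(w-1-\bar\nu_i)(w+\bar\nu_i)$ are even in $u$. So, up to an even factor, $\theta_Z/D_Z$ equals
$$\frac{Q(w)}w\,(w+\bar\nu_{N+1})\prod_{i\le N}(w-\sigma_i\bar\lambda_i)(w+\sigma_i\bar\nu_i)\doteq\frac1w\prod_{\gamma\in\Gamma}(w-\gamma).$$
Here $|\Gamma|=2N+1+\deg Q$, and $\deg Q=2,1,0$ in the three cases of Corollary 5.11. In each case the highest weight has the form required in Theorem 5.10. The theorem follows. ∎

The same lemmas give a linkage principle.

**Proposition 6.7.** *Let $(\alpha,\tau)\ne(0,0)$, and suppose that $M(Y)$ has a singular vector of type $Z$ in degree $d$. Let $\widetilde Q$ be the polynomial (6.1) with $\tau+\alpha d$ and $\chi_Z$ in place of $\tau$ and $\chi_Y$. Then*
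$$Q(w)Q(-w)\prod_{i\le n/2}(w^2-\bar\lambda_i^2)=\widetilde Q(w)\widetilde Q(-w)\prod_{i\le n/2}(w^2-\bar\nu_i^2).$$

*Proof.* The Yangian module $M_Z$ is filtered by one or two highest weight modules, corresponding to $\theta_Z$ and $\theta'_Z$. These two functions give the same product $\theta(w)\theta(-w)$. A singular vector is a highest vector on which $S_{12}$ acts by $\widetilde Q(w)/w$. Now compare the eigenvalues of the Sklyanin determinant, and note that $\bar\lambda_i^2=\bar\nu_i^2$ for $i>n/2$. ∎

**6.3. Proof of Theorem 6.3.** *Part (i).* If $\nu_m=0$, the proof of Theorem 6.2 applies unchanged. Let $\nu_m>0$. We first split $M_Z$ into two highest weight modules.

Let $W$ be the value of $S(v)$ at $v=\frac12$ if $\nu_m\ge2$, and its residue there if $\nu_m=1$. Then $\mathcal E_{1/2}(W)=0$. Put $C=W_{12}-W_{21}$. Antisymmetrizing (5.5) in $r,s$ and using (5.3), we get
$$(u-\tfrac12)(u+\tfrac32)[C,S_{pq}(u)]=0.$$
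So $C$ commutes with the Yangian.

By Theorem 5.6(ii), on a highest vector with $S_{12}=\theta(w)$ we have
$$S_{12}(u)-S_{21}(u)=\big(1-\tfrac1{2u}\big)\theta(w)+\Omega(-u)\theta(1-w).$$
The first term does not contribute to $C$. The formula for $\Omega$ shows that at $u=\frac12$ the function $\Omega(-u)$ is finite and nonzero if $\nu_m\geq2$, and has a simple pole if $\nu_m=1$. So $C$ acts by $\theta(0)$ times a nonzero constant depending only on $Z$.

Now $\theta'_Z(0)=-\theta_Z(0)\doteq\Pi\neq0$, and $C$ is self-adjoint. Hence $M_Z$ is an orthogonal direct sum of Yangian modules,
$$M_Z=\mathcal A\xi_Z\oplus\mathcal A\eta_Z,$$
where $\eta_Z$ is the projection of $\xi_Z'$ to the second eigenspace of $C$. The proof of Theorem 6.2 applies to each summand, and the function $\theta_Z'$ leads to the multiset $\Gamma'$. The value of $\delta$ is given by Lemma 6.6. It remains to decide when $\langle\eta_Z,\eta_Z\rangle\ne0$.

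For $1\le l\le\nu_m$, let $Z_l$ be the type obtained from $\nu^\circ$ by adding an $m$-th row of length $l$, and let $\eta_l=\eta_{Z_l}$. Since $\bar\lambda_i,\bar\nu_i>\nu_m$ for $i<m$, we have

$$\operatorname{Res}_{w=l}\theta'_{Z_l}\doteq Q_1(l). \tag{6.8}$$

Let $l\ge2$, and let $e$ be the edge $Z_{l-1}\to Z_l$. For degree reasons $x^e$ maps $\mathcal A\xi_{Z_{l-1}}$ into $\mathcal A\xi_{Z_l}$. Modulo these submodules, $x^e\eta_{l-1}\doteq\eta_l$ and $y^{\bar e}\eta_l$ is a multiple of $\eta_{l-1}$. These submodules are orthogonal to the vectors $\eta$. So the argument of Lemma 6.6 gives
$$\langle\eta_l,\eta_l\rangle\doteq Q_1(l)\langle\eta_{l-1},\eta_{l-1}\rangle .$$

For $l=1$ there are two edges $e_\pm:Z_\pm\to Z_1$, where $Z_+=[\nu^\circ]$ and $Z_-=Z_+\otimes\det$. Let $\xi_\pm$ span the lowest degree components of $M_{Z_\pm}$. The vector $x^{e_+}\xi_+$ is $\xi'_{Z_1}$ up to a nonzero factor, and tensoring with $\det$ interchanges the two signs. So both vectors $x^{e_\pm}\xi_\pm$ have nonzero $\eta_1$-component.

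These two vectors are linearly independent. Indeed, their values at a unit vector $x$ are nonzero $O_{n-1}$-maps that factor through $Z_+$ and $Z_-$ respectively, and $Z_\pm$ have no common $O_{n-1}$-constituent.

Write $y^{\bar e_\pm}\eta_1=\beta_\pm\xi_\pm$. By (5.4), (6.8) and this linear independence, $Q_1(1)=0$ if and only if $\beta_+=\beta_-=0$. On the other hand,
$$\langle\eta_1,\eta_1\rangle\doteq\beta_\pm\langle\xi_\pm,\xi_\pm\rangle\quad\text{for each sign.}$$
Thus $\eta_1$ has nonzero norm if and only if $Q_1(1)\ne0$ and both $\xi_\pm$ have nonzero norm. Lemma 6.6, applied with $k$ and with $-k$, now gives the stated condition for $\delta'=1$.

*Part (ii).* Here $Q=\alpha w^2$. Suppose that there is a singular vector of type $Z$ in degree $d$. The left side of the identity in Proposition 6.7 vanishes to order $4$ at $w=0$. If $\nu_m=0$, then $\widetilde Q(0)=k\chi_Z\neq0$, and the right side vanishes only to order $2$. So $\nu_m>0$ and $\widetilde Q=\alpha w^2$. This forces $d=0$.

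*Part (iii).* Here $Q=0$. By (2.2), $x\cdot y$ acts on the type $Z$ by $-k\chi_Z$. So the types surviving in degree $1$ are exactly those with $\chi_Z\neq0$. This settles the case $\lambda_m\ge2$.

Let $\lambda_m=1$. Both surviving edges out of $Y$ have eigenvalue $-\frac12$. So in $L$ we have $S_{11}(u)\xi_Y=w^{-1}(x\cdot x)\xi_Y$, which is zero by Corollary 5.11(iii). Hence $\mathcal A_+L=0$.

By Lemmas 6.4 and 6.6, the only possible component of $L$ in degree $l+1\ge2$ is one copy of $Z_l$, given by $\xi'_{Z_l}$, with $\nu^\circ=\lambda^\circ$. Since $x\cdot y$ kills $\xi'_{Z_2}$, this vector is zero or singular in $L$, hence zero. So $L$ vanishes in degrees $\geq3$. Finally, $y\cdot x=x\cdot y+2k\chi$ acts on $[\lambda^\circ]$ by $k\chi_{[\lambda^\circ]}\neq0$. So $L$ is nonzero in degree $2$. ∎

**6.4. Finite dimensional representations and semisimplicity.**

**Corollary 6.9.** *The module $L(Y)$ is finite dimensional if and only if $Q(\bar\lambda_1+l)=0$ for some integer $l\ge1$.*

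*Proof.* If there is no such $l$, then every type obtained by lengthening the first row of $\lambda$ occurs in $L(Y)$.

If there is one, Theorems 6.2 and 6.3 bound $\nu_1$, so only finitely many types occur in $L(Y)$. The same is then true of the ring $\mathbb C[x]/\operatorname{Ann}L(Y)$, which embeds in $\operatorname{Hom}(Y,L(Y))$. So the support of $L(Y)$ does not contain the null cone. Being an invariant closed cone, it is $\{0\}$. ∎

Finally, let $\mathsf H_k$ be the continuous Cherednik algebra of $O_n$, $n\geq3$, with $t=1$ and $c=k\chi$. Put
$$K=k\prod_{1\le i<n/2}\big(\tfrac n2-i\big).$$
Let $\mathcal F(k)$ be the collection of sets of $\lceil n/2\rceil$ distinct positive elements of $\frac n2+\mathbb Z$ whose product is $K$ or $-K$.

**Theorem 6.10.** *(i) The finite dimensional irreducible representations of $\mathsf H_k$ are in bijection with $\mathcal F(k)$.*

*(ii) Category $\mathcal O$ for $\mathsf H_k$ is semisimple if and only if $\mathcal F(k)$ is empty.*

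*Proof.* The case $k=0$ is clear, so let $k\neq 0$. Here $Q(w)=w-\gamma_Y$, where $\gamma_Y=-k\chi_Y$.

(i) Let $Y=[\lambda]$ or $[\lambda]\otimes\det$, where $\lambda$ has at most $n/2$ rows. By Corollary 6.9, $L(Y)$ is finite dimensional if and only if $\gamma_Y\in\bar\lambda_1+\mathbb Z_{>0}$. In this case $\chi_Y\ne0$, and Lemma 5.1 shows that
$$\{\gamma_Y\}\cup\{\bar\lambda_i:i<n/2\}\in\mathcal F(k).$$
Conversely, take a member of $\mathcal F(k)$. Its largest element gives $\gamma_Y$, and the other elements give $\lambda$. The sign of $K$ decides whether to tensor with $\det$.

(ii) As in [GGOR], $\mathcal O$ is semisimple if and only if all $M(Y)$ are irreducible. By (i), this fails if $\mathcal F(k)\ne\emptyset$.

Conversely, suppose that $M(Y)$ has a singular vector of type $Z$ in degree $d>0$. We may normalize $\lambda$ and $\nu$ as in Subsection 6.1. By (2.2), $d=\gamma_Y-\gamma_Z$. Let $m=\lfloor n/2\rfloor$. Proposition 6.7 gives an equality of multisets
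$$\{\gamma_Y^2,\bar\lambda_1^2,\dots,\bar\lambda_m^2\}=\{\gamma_Z^2,\bar\nu_1^2,\dots,\bar\nu_m^2\}.$$

Suppose that $\lambda$ and $\nu$ differ in one of the first $m$ rows. Then this multiset consists of $m+1$ distinct squares of elements of $\frac n2+\mathbb Z$. One of $\gamma_Y,\gamma_Z$ is nonzero. Lemma 5.1, applied to the corresponding type, produces a member of $\mathcal F(k)$.

Otherwise $n$ is odd and $\nu$ is $\lambda$ with the box $(m+1,1)$ added, so that $Z=Y\otimes\det$. Then $d=2\gamma_Y$, and $d$ is odd by Lemma 6.4. If $\gamma_Y$ differs from all of $\bar\lambda_1,\dots,\bar\lambda_m$, we again obtain a member of $\mathcal F(k)$. In particular, we have now shown that $L(Y)=M(Y)$ for irrational $k$.

It remains to exclude the case $\gamma_Y=\bar\lambda_i$ with $i\le m$. Here $B(\lambda,\nu)=\{\frac12\}$ and $\gamma_Y\ge\frac32$, so $\operatorname{ch}L(Y)_Z=zP_\Gamma(z)$ with
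$$\Gamma=\{\gamma_Y,\ \pm\bar\lambda_1,\dots,\pm\bar\lambda_m,\ -\tfrac12,-\tfrac12,\tfrac32\}.$$
We first remove the pair $(\frac32,-\frac12)$. At each later step, the smallest positive sum is attained by one of the remaining pairs among $(\bar\lambda_h,-\bar\lambda_{h+1})$, $h<m$, and $(\bar\lambda_m,-\frac12)$. At the end we are left with $\gamma_Y$ and $-\bar\lambda_1$, whose sum is not positive.

So $P_\Gamma$ is the same as for irrational $k$. Hence $L(Y)_Z=M(Y)_Z$, which contradicts the existence of the singular vector. ∎
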